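\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Round cylinders solve the symmetric Gaussian problem for high noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We solve the noise stability form of the Symmetric Gaussian Problem of Chakrabarti and Regev for high noise, for every measure, with a noise threshold that does not depend on the dimension.

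\noindent Specifically, for $a<1/2$ and $|\rho|\le\delta(a)$, the most stable origin-symmetric set of Gaussian measure $a$, over all dimensions, is the exterior of a round cylinder, and we identify its type. For $a=1/2$ and $|\rho|$ below an absolute constant, the optimal stability is $\frac14+\frac{\arcsin\rho^2}{2\pi}$. To our knowledge, optimal sets were previously known only on the real line.
\end{abstract}

\section{Introduction}

We first describe the problem. Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $X,Y$ be jointly Gaussian, each with law $\gamma$, and with $\E XY^T=\rho I$. The noise stability of a measurable set $A$ is $\Stab_\rho(A)=\Pr\{X\in A,\,Y\in A\}$. Borell \cite{Bor} proved that for $\rho>0$ half-spaces are the most stable sets of a given measure. Call $A$ \emph{symmetric} if $A=-A$.

\begin{problem}\label{prb}
Which symmetric sets of a given Gaussian measure have the largest noise stability?
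\end{problem}

The question comes from the work of Chakrabarti and Regev \cite{CR} on the Gap-Hamming problem. It appears in O'Donnell's list \cite{OD} as the Symmetric Gaussian Problem. There one minimizes $\Pr\{X\in A,\,Y\in B\}$ over symmetric sets of given measures, and a ball and the complement of a ball are proposed as the answer. By Cauchy--Schwarz, the case $\gamma(A)+\gamma(B)=1$ is equivalent to Problem~\ref{prb}.

Heilman \cite{Hei} confirmed the proposed answer to Problem~\ref{prb} for $n=1$ and small $\rho$. He also showed that it can fail for $n\ge2$, leaving open what replaces it. Nakamura and Tsuji \cite{NT} improved reverse hypercontractivity for even functions, which gives bounds but not optimal sets. The limit $\rho\to1$ is Barthe's symmetric isoperimetric problem \cite{Bar}. See \cite{BJ} for sets of measure close to $1$, and \cite{Via} for the solution of its analogue in projective space.

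Let $q_k$ be the density of $\chi^2_k$, and define $\tau_k=\tau_k(a)$ by $\Pr\{\chi_k^2>\tau_k\}=a$. For $n\ge k$, let
\[
C_k(a)=\{x\in\R^n:\ x_1^2+\dots+x_k^2>\tau_k\}.
\]
Let $\cK(a)$ be the set of integers $k\ge1$ that maximize $\tau_k\,q_k(\tau_k)/\sqrt k$. We prove the following.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item Let $0<a<1/2$. Then $\cK(a)$ is finite and nonempty, and there is $\delta(a)>0$ with the following property. For $0<|\rho|\le\delta(a)$, every $n$, and every symmetric $A\subseteq\R^n$ of measure $a$,
\[
\Stab_\rho(A)\ \le\ \max_{k\in\cK(a)}\Stab_\rho\big(C_k(a)\big).
\]
Equality holds only if $A$ is one of these sets, up to a rotation and a null set.
\item There is an absolute constant $\delta>0$ such that for $0<|\rho|\le\delta$, every $n$, and every symmetric $A\subseteq\R^n$,
\[
\Stab_\rho(A)\ <\ \gamma(A)^2+\frac{\arcsin\rho^2}{2\pi}.
\]
Centered balls of measure $1/2$ approach this bound as $n\to\infty$.
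\end{enumerate}
\end{theorem}

Measures $a>1/2$ reduce to the first part by taking complements. Lemma~\ref{lem:second} below shows that $\cK(a)=\{1\}$ for small $a$, so that the optimal set is then the complement of a slab. It also shows that $\min\cK(a)\to\infty$ as $a\to1/2$.

The theorem is a high-noise result, and its thresholds are not explicit. It does not treat general $\rho$, or two sets of unrelated measures. It also does not find the optimal set in a fixed dimension too small to contain the optimal cylinder.

The plan of the proof is the one Samorodnitsky \cite{Sam} used, building on \cite{OSW}, for the most informative Boolean function conjecture at high noise. (That conjecture has since been proved in full, see \cite{CGJ,KT}.) He separates the even and odd parts of a function and shows that only the lowest nonconstant level matters to first order. A rigidity theorem for that level \cite{FKN} then puts every competitor near the conjectured optimum, and a local argument removes the remaining error. In our problem the odd part vanishes, so the lowest level is the second, and we have to supply its rigidity theorem.

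\medskip
\noindent{\bf Notation}. Norms and inner products are those of $L^2(\gamma)$. We write $f^{=d}$ for the degree $d$ part of the Hermite expansion of $f$, and $T_\rho f=\sum_d\rho^df^{=d}$. We put $\e=\rho^2$. For an even function $f$,
\begin{equation}\label{eq:S}
S_\rho(f):=\Cov\big(f(X),f(Y)\big)=\sum_{m\ge1}\e^m\,\|f^{=2m}\|^2 .
\end{equation}
Thus $\Stab_\rho(A)=\gamma(A)^2+S_\rho(1_A)$. We call $f^{=2}$ \emph{diagonal} if it is a linear combination of the functions $x_j^2-1$. A rotation always achieves this.

Let $G,x_1,x_2,\dots$ be independent standard Gaussians, and let $\cQ$ be the class of random variables
\[
Q=\sum_j\la_j(x_j^2-1)+\sigma G,\qquad 2\sum_j\la_j^2+\sigma^2=1 .
\]
An example is $\bar\chi_k=(x_1^2+\dots+x_k^2-k)/\sqrt{2k}$. For a centered $Q$ with a density, set
\[
U_a(Q)=\max_{\Pr(A)=a}\E[Q1_A]=\min_y\big\{\E(Q-y)_++ay\big\}=\E[Q1_{Q>t}],
\]
where the \emph{threshold} $t$ is given by $\Pr\{Q>t\}=a$. Note that $U_a(Q)=U_{1-a}(-Q)$.

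The class $\cQ$ is compact in the following sense. List the positive and the negative coefficients by decreasing absolute value. Any sequence in $\cQ$ has a subsequence along which these lists converge termwise. By Lindeberg's theorem, it converges in law to the member of $\cQ$ with the limiting coefficients, the lost variance going into $\sigma^2$. If the limit has $\sigma=0$, the coefficients converge in $\ell^2$. If the limit is $G$, then $\max_j|\la_j|\to0$. Both $U_a(Q)$ and $\E|Q|$ are continuous under this convergence.

\medskip
\noindent{\bf Brief overview}. We need three statements. The first is the rigidity theorem for the second level.

\begin{lemma}\label{lem:second}
Let $Q$ maximize $U_a$ over $\cQ$. If $a=1/2$, then $Q$ is Gaussian. If $a<1/2$, then $Q$ has the law of $\bar\chi_k$ for some $k$ satisfying
\begin{equation}\label{eq:stable}
\tau_k>k,\qquad\text{and}\qquad \tau_k<k+2\ \text{ unless } k=1 .
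\end{equation}
\end{lemma}

Its proof uses a device of Sz\'ekely and Bakirov \cite{SB}, who studied tail probabilities of Gaussian quadratic forms by adding independent exponential variables and appealing to unimodality. The bound $k+2$ also arises in Heilman's second variation computation for balls \cite{Hei}.

The other two statements are local. They treat the neighborhood of a cylinder and the neighborhood of the Gaussian limit.

\begin{theorem}\label{thm:cyl}
Let $k$ and $a$ satisfy \eqref{eq:stable}, and let $C=C_k(a)$. There is $\delta=\delta(k,a)>0$ such that the following holds for $0<\e\le\delta$ and all $n\ge k$. If $A\subseteq\R^n$ is symmetric, $\gamma(A)=a$, $1_A^{=2}$ is diagonal, and $0<\gamma(A\triangle C)\le\delta$, then $\Stab_\rho(A)<\Stab_\rho(C)$.
\end{theorem}

\begin{theorem}\label{thm:gauss}
There is an absolute constant $\delta>0$ such that the following holds for $0<\e\le\delta$ and all $n$. Let $f:\R^n\to[-1,1]$ be even, with $f^{=2}=mQ$, where $m\ge0$ and $Q=\sum_{j\le n}\la_j(x_j^2-1)$ has variance $1$. If $\max_j|\la_j|\le\delta$ and $\E|Q|-m\le\delta$, then $S_\rho(f)<\frac2\pi\arcsin\e$.
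\end{theorem}

\noindent{\bf Organization}. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from these three statements. They are proved in Sections~\ref{sec:second}, \ref{sec:cyl} and~\ref{sec:gauss}, respectively.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noindent{\bf Part 1}. Let $\mu=\max_{\cQ}U_a$. A direct computation gives $U_a(\bar\chi_k)=\sqrt{2/k}\,\tau_kq_k(\tau_k)$. By Lemma~\ref{lem:second}, the maximizers of $U_a$ are therefore exactly the $\bar\chi_k$ with $k\in\cK(a)$. There are finitely many, since $\bar\chi_k$ tends in law to $G$, which is not a maximizer.

Suppose the claim fails. Then there is a sequence of symmetric sets $A$ of measure $a$, in arbitrary dimensions, and of correlations $\rho\to0$, such that each $A$ is at least as stable as every $C_k(a)$, $k\in\cK(a)$, but is not a rotation of one of them. We omit the index of the sequence.

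For $k\in\cK(a)$ we have $\|1_{C_k(a)}^{=2}\|\ge\langle1_{C_k(a)},\bar\chi_k\rangle=\mu$. Hence \eqref{eq:S} gives $\|1_A^{=2}\|^2\ge\mu^2-\e$. Rotate $A$ so that $1_A^{=2}$ is diagonal, and let $Q=1_A^{=2}/\|1_A^{=2}\|$. Then
\[
\mu\ \ge\ U_a(Q)\ \ge\ \langle1_A,Q\rangle=\|1_A^{=2}\|\ \longrightarrow\ \mu .
\]
By compactness, after passing to a subsequence and permuting coordinates, $\|Q-\bar\chi_k\|\to0$ for some $k\in\cK(a)$. Let $C=C_k(a)=\{\bar\chi_k>t\}$. Since $A$ and $C$ have the same measure,
\[
\E\big[|\bar\chi_k-t|\,1_{A\triangle C}\big]=\langle1_C-1_A,\bar\chi_k\rangle\ \longrightarrow\ 0 .
\]
So $\gamma(A\triangle C)\to0$. By Lemma~\ref{lem:second}, $k$ satisfies \eqref{eq:stable}, and Theorem~\ref{thm:cyl} gives a contradiction.

\medskip
\noindent{\bf Part 2}. We first note that $G$ is the only maximizer of $\E|Q|=2\E Q_+$ over $\cQ$. Indeed, $U_a(Q)\le\E Q_+$, with equality for $a=\Pr\{Q>0\}$. So a maximizer of $\E|Q|$ maximizes some $U_a$, with threshold $0$. The non-Gaussian maximizers in Lemma~\ref{lem:second} have nonzero threshold, because $\tau_k>k$.

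If the claim fails, there is a sequence of even functions $f=2\cdot1_A-1$ and of $\rho\to0$ with $S_\rho(f)\ge\frac2\pi\arcsin\e$. By \eqref{eq:S}, $m=\|f^{=2}\|$ satisfies $m^2\ge2/\pi-\e$. After a rotation, $f^{=2}=mQ$ with $Q\in\cQ$, and
\[
\sqrt{2/\pi}\ \ge\ \E|Q|\ \ge\ \langle f,Q\rangle=m\ \longrightarrow\ \sqrt{2/\pi}.
\]
Thus $\E|Q|-m\to0$ and, by compactness, $\max_j|\la_j|\to0$. This contradicts Theorem~\ref{thm:gauss}.

Finally, as $n\to\infty$ the standardized pair $(|X|^2,|Y|^2)$ tends to a Gaussian pair with correlation $\rho^2$. So the stability of the ball of measure $1/2$ tends to $\frac14+\frac{\arcsin\rho^2}{2\pi}$. \qed

\section{Proof of Lemma~\ref{lem:second}}\label{sec:second}

We begin with some identities. They do not require $Q$ to be normalized. Let $p$ be the density of $Q$, let $\cE,\cE'$ be independent exponential variables of mean $1$, and let $p_\la$ be the density of $Q+2\la\cE$. Then $p=p_\la+2\la p_\la'$. Weighting the law of $\chi_1^2$ by its value gives $\chi_3^2=\chi_1^2+2\cE$. Hence, for $j\ne l$,
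\begin{equation}\label{eq:bias}
\begin{aligned}
&\E[x_j^2F(Q)]=\E F(Q+2\la_j\cE),\\
&\E[x_j^2x_l^2F(Q)]=\E F(Q+2\la_j\cE+2\la_l\cE'),\\
&\E[x_j^4F(Q)]=3\E F(Q+2\la_j\cE+2\la_j\cE').
\end{aligned}
\end{equation}
The first identity and Gaussian integration by parts give
\begin{equation}\label{eq:coef}
\E[(x_j^2-1)1_{Q>y}]=2\la_jp_{\la_j}(y),\qquad \E[G1_{Q>y}]=\sigma p(y).
\end{equation}
If $Q$ is centered and $p$ is smooth, summing these and differentiating in $y$ gives
\begin{equation}\label{eq:stein}
y\,p(y)=-\sigma^2p'(y)-2\sum_j\la_j^2\,p_{\la_j}'(y).
\end{equation}

Suppose that $\sigma=0$ and that $Q$ has finitely many coefficients, all positive. Let $B$ be a centered quadratic form in the same variables. The threshold of $Q+\eta B$ is smooth in $\eta$ near $0$, with derivative $\E[B\,|\,Q=t]$ at $0$. Therefore, at $\eta=0$,
\begin{equation}\label{eq:der}
\frac d{d\eta}U_a(Q+\eta B)=\E[B1_{Q>t}],\qquad
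\frac{d^2}{d\eta^2}U_a(Q+\eta B)=p(t)\,\Var(B\,|\,Q=t).
\end{equation}

The next lemma deals with the forms that lie between two consecutive cylinders.

\begin{lemma}\label{lem:path}
For $k\ge1$ and $0\le\theta\le1$, let $Q_\theta=x_1^2+\dots+x_k^2+\theta x_{k+1}^2$ and
\[
u(\theta)=U_a(Q_\theta-k-\theta)\big/\sqrt{k+\theta^2}.
\]
There is a continuous, strictly decreasing function $\alpha_k$ on $[0,1]$, independent of $a$, such that $u'(\theta)$ has the sign of $a-\alpha_k(\theta)$ for $0<\theta<1$. Moreover, $\alpha_k(0)=\Pr\{\chi_k^2>k\}$ and $\alpha_k(1)=\Pr\{\chi_{k+1}^2>k+3\}$.
\end{lemma}

\begin{proof}
In this proof $p$, $p_\la$ and $t$ refer to the uncentered variable $Q_\theta$. Put $s=k+\theta$ and $V(\theta)=U_a(Q_\theta-s)$. Let $w$ be the density of $Q_\theta+2\cE+2\theta\cE'$, which has the law of $\chi_{k+2}^2+\theta\chi_3^2$. Then $p_1=w+2\theta w'$ and $p_\theta=w+2w'$. By \eqref{eq:coef} and \eqref{eq:der}, $V=2kp_1(t)+2\theta^2p_\theta(t)$ and $V'=2\theta p_\theta(t)$. So
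\begin{equation}\label{eq:uprime}
(k+\theta^2)^{3/2}u'=(k+\theta^2)V'-\theta V=2k\theta\big(p_\theta(t)-p_1(t)\big)=4k\theta(1-\theta)\,w'(t).
\end{equation}
The density $w$ is log-concave, and analytic on $(0,\infty)$. It therefore has a unique mode $M(\theta)$, with $w'>0$ before it and $w'<0$ after it. The mode is continuous on $[0,1]$, with $M(0)=k$ and $M(1)=k+3$. Set $\alpha_k(\theta)=\Pr\{Q_\theta>M(\theta)\}$. All the claims follow, except monotonicity.

For monotonicity it suffices to show, for every $a$, that \eqref{eq:uprime} has a positive derivative at each of its zeros in $(0,1)$. Indeed, taking $a=\alpha_k(\theta_0)$ then shows that $\alpha_k$ decreases strictly through $\theta_0$.

At such a zero, $t=M(\theta)$ and $p_1(t)=p_\theta(t)=w(t)=:h$. By \eqref{eq:bias}, $t\,p(t)=kp_1(t)+\theta p_\theta(t)=sh$. By \eqref{eq:der} and \eqref{eq:bias},
\[
V''=p(t)\Var(x_{k+1}^2\,|\,Q_\theta=t)=-\frac k\theta\,p(t)\,\Cov(x_1^2,x_{k+1}^2\,|\,Q_\theta=t)
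\]
\[
\phantom{V''}=\frac k\theta\Big(\frac{h^2}{p(t)}-h\Big)=\frac{kh}\theta\cdot\frac{t-s}s .
\]
The derivative of \eqref{eq:uprime} is $(k+\theta^2)V''+\theta V'-V=(k+\theta^2)V''-2kh$. It is positive exactly when
\[
M(\theta)>s+2b,\qquad\text{where}\quad b=\frac{\theta s}{k+\theta^2}\in(\theta,1).
\]
So we must show that $p_\theta(t)>p_1(t)$ at the point $t=s+2b$.

Given $Q_\theta=t$, the ratio $y=(x_1^2+\dots+x_k^2)/t$ has density proportional to $y^{k/2-1}(1-y)^{-1/2}e^{ty(1/\theta-1)/2}$ on $(0,1)$. By \eqref{eq:bias}, $p_\theta(t)-p_1(t)$ is $t\,p(t)$ times the conditional mean of $(1-y)/\theta-y/k$. Substituting $v=1+y(1/\theta-1)$, we see that it is a positive multiple of
\[
\int_1^{1/\theta}e^{bv}\,\Xi(v)\Big(\frac k{v-1}-\frac{\theta^2}{1-\theta v}\Big)dv
=2\int_1^{1/\theta}\frac{e^{bv}}v\,\Xi'(v)\,dv,
\]
where $\Xi(v)=e^{sv/2}(v-1)^{k/2}(1-\theta v)^{1/2}$. Put $\Omega(r)=\Xi(1/r)$ and $\Upsilon(r)=re^{b/r}$. Integrating by parts, the last integral equals $\int_\theta^1\Omega\,\Upsilon'\,dr$. With $\Pi(r)=(1-r)(r-\theta)$, we compute
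\begin{equation}\label{eq:logs}
(\log\Omega)'=\frac{(k+\theta^2)(b-r)}{2r^2\,\Pi(r)},\qquad
(\log\Upsilon)'=\frac{r-b}{r^2}=-\frac{2\Pi(r)}{k+\theta^2}\,(\log\Omega)' .
\end{equation}
So $\Omega$ increases from $0$ on $[\theta,b]$ and decreases to $0$ on $[b,1]$. For $0<z<\Omega(b)$, let $r_-(z)<r_+(z)$ be the two solutions of $\Omega=z$. Then
\[
\int_\theta^1\Omega\,\Upsilon'\,dr=\int_0^{\Omega(b)}\big(\Upsilon(r_+(z))-\Upsilon(r_-(z))\big)\,dz,
\]
\[
\log\frac{\Upsilon(r_\pm(z))}{\Upsilon(b)}=\frac2{k+\theta^2}\int_z^{\Omega(b)}\Pi(r_\pm(z'))\,\frac{dz'}{z'} .
\]
It is thus enough to prove $\Pi(r_+)>\Pi(r_-)$, that is, $r_++r_-<1+\theta$.

Let $c=(1+\theta)/2$ and $d=(1-\theta)/2$. For $0<x<d$,
\[
c-b=d\,\frac{k-\theta^2}{k+\theta^2}\ \ge\ d\,\frac{1-\theta^2}{1+\theta^2}=\frac{2cd^2}{c^2+d^2}\ >\ \frac{2cx^2}{c^2+x^2}.
\]
By \eqref{eq:logs}, the derivative of $\log\Omega(c+x)-\log\Omega(c-x)$ has the sign of
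\[
\frac{b-c-x}{(c+x)^2}+\frac{b-c+x}{(c-x)^2}=\frac{4cx^2-2(c-b)(c^2+x^2)}{(c^2-x^2)^2}<0 .
\]
Hence $\Omega(c+x)<\Omega(c-x)$. Since $r_-<b<c$, we may take $x=c-r_-$, and this gives $r_+<2c-r_-$.
\end{proof}

Now let $0<a<1$, and let $Q$ maximize $U_a$ over $\cQ$, with value $\mu>0$ and threshold $t$. The law of $Q$ is self-decomposable, since gamma and Gaussian laws are. By Yamazato's theorem \cite{Yam}, every self-decomposable law is unimodal, so $p$ is unimodal. In the interior of the support, which contains $t$, the density $p$ is positive and continuous with values in $(0,\infty]$. Set
\[
h(\la)=p_\la(t)=\int_0^\infty p(t-2\la y)\,e^{-y}\,dy .
\]
We derive two optimality conditions and then distinguish two cases.

\begin{enumerate}
\item \emph{First order}. Every centered $Q'$ of variance $1$ in the span of $G$ and the $x_j^2-1$ satisfies $\E[Q'1_{Q>t}]\le U_a(Q')\le\mu$, with equality for $Q'=Q$. So the projection of $1_{Q>t}$ on this span is $\mu Q$. By \eqref{eq:coef},
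\begin{equation}\label{eq:first}
h(\la_j)=\mu\ \text{ whenever }\la_j\ne0,\qquad\text{and}\qquad p(t)=\mu\ \text{ if }\sigma>0 .
\end{equation}

\item \emph{A new variable}. Let $G'$ be a further independent Gaussian. By the heat equation,
\[
\E(Q+\eta G'-y)_+-\E(Q-y)_+=\frac12\int_0^{\eta^2}\E p(y-\sqrt v\,G')\,dv .
\]
Take for $y$ the threshold of $Q+\eta G'$, which tends to $t$ as $\eta\to0$. We get $\liminf\eta^{-2}\big(U_a(Q+\eta G')-\mu\big)\ge p(t)/2$. On the other hand, $U_a(Q+\eta G')\le\mu\sqrt{1+\eta^2}$. Hence $p(t)\le\mu$.

\item \emph{The case $\sigma>0$}. Here $p$ is smooth. Replace $\sigma G$ by $\sqrt{\sigma^2-2\eta^2}\,G+\eta(x_0^2-1)$, where $x_0$ is a new variable, and call the result $Q_\eta\in\cQ$. This adds $\frac43(i\eta\xi)^3+O(\eta^4\xi^4)$ to the logarithm of the characteristic function. By Fourier inversion, uniformly in $y$,
\[
\E(Q_\eta-y)_+=\E(Q-y)_+-\tfrac43\eta^3p'(y)+O(\eta^4).
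\]
So $U_a(Q_\eta)=\mu-\frac43\eta^3p'(t)+o(\eta^3)$. Both signs of $\eta$ are allowed, so $p'(t)=0$.

Let $\la_j\ne0$. From $p=p_{\la_j}+2\la_jp_{\la_j}'$ and \eqref{eq:first} we get $p_{\la_j}'(t)=0$. Differentiating the same relation gives $p_{\la_j}''(t)=0$. Now \eqref{eq:stein} and its derivative yield $t=0$ and $p(t)=-\sigma^2p''(t)$. Thus $t$ is a strict local maximum of $p$, and by unimodality it is the only global maximum. Then $h(\la)<p(t)=\mu$ for all $\la\ne0$. By \eqref{eq:first}, all $\la_j$ vanish. So $Q$ is Gaussian, and $a=1/2$ because $t=0$.

\item \emph{The case $\sigma=0$}. On one side of $t$, the density $p$ is at most $p(t)\le\mu$ and tends to $0$. So $h<\mu$ on one of the half-lines $\la>0$, $\la<0$, and by \eqref{eq:first} all nonzero coefficients have the same sign. Replacing $(Q,a)$ by $(-Q,1-a)$ if necessary, assume they are positive. For $\la>0$,
\[
h(\la)-\mu=\frac1{2\la}\int_0^\infty\big(p(t-y)-\mu\big)e^{-y/(2\la)}\,dy .
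\]
The integrand changes sign at most twice. By Laguerre's rule of signs \cite[Part V]{PS}, a Laplace transform has no more real zeros, counted with multiplicity, than the transformed function has sign changes. So the nonzero coefficients take at most two values, and in particular they are finite in number. If there are two values, both are simple zeros of $h-\mu$. Since $h(\la)\to0$ as $\la\to\infty$, we then have $h'>0$ at the smaller one.

Suppose a value is repeated, say $\la_1=\la_2=\la>0$. Take $B=x_1^2-x_2^2$ in \eqref{eq:der}. The first derivative vanishes. By \eqref{eq:bias}, the second derivative is
\[
4\int_0^\infty p(t-2\la y)\,ye^{-y}\,dy=4\big(h(\la)+\la h'(\la)\big)=4\mu+4\la h'(\la).
\]
Since $U_a(Q+\eta B)\le\mu\sqrt{1+4\eta^2}$, we get $h'(\la)\le0$. So the smaller of two values is not repeated.

Hence $Q$ is a multiple of $Q_\theta-k-\theta$ for some $k\ge1$ and $0\le\theta<1$. By Lemma~\ref{lem:path}, $u$ has no local maximum in $(0,1)$, so $\theta=0$ and $Q=\bar\chi_k$. If $a\ge\alpha_k(0)$, then $u$ is strictly increasing, contradicting maximality. So $a<\Pr\{\chi_k^2>k\}$, that is, $\tau_k>k$. If $k\ge2$, the same reasoning at the right endpoint of the path for $k-1$ gives $a>\alpha_{k-1}(1)$, that is, $\tau_k<k+2$.
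\end{enumerate}

The median of $\chi_k^2$ is less than $k$ \cite{ChR}. So in the last case $a<1/2$ when the coefficients are positive, and $a>1/2$ when they are negative. Together with the case $\sigma>0$, this proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:cyl}}\label{sec:cyl}

Both local theorems use the following bound, which does not depend on the dimension.

\begin{lemma}\label{lem:wall}
Let $X,Y$ have correlation $1/2$, and let $\Gamma\ge0$ be a function such that $\Pr\{\Gamma(Y)\le u\,|\,X=x\}\le Mu$ for all $x$ and all $u\ge0$. If $|g|\le2$, then
\[
\langle g,T_{1/2}g\rangle\ \le\ \langle|g|,T_{1/2}|g|\rangle\ \le\ 4M\E[\Gamma|g|].
\]
In particular, for $\e\le1/4$ we have $\sum_{m\ge2}\e^m\|g^{=2m}\|^2\le64M\e^2\E[\Gamma|g|]$.
\end{lemma}

\begin{proof}
Since $(X,Y)$ is exchangeable,
\[
\E|g(X)g(Y)|\le2\E\big[|g(X)g(Y)|\,1_{\Gamma(Y)\le\Gamma(X)}\big]\le4M\E\big[|g(X)|\,\Gamma(X)\big].
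\]
The last claim follows from $\e^m\le16\e^2\,4^{-m}$ for $m\ge2$.
\end{proof}

In the rest of this section, constants may depend on $k$ and $a$ but not on $n$, and $o(1)$ refers to $\delta\to0$. Write $\tau=\tau_k$, $R=x_1^2+\dots+x_k^2$ and $g=1_A-1_C$. Then $\E g=0$, $g\le0$ where $R>\tau$, and $g\ge0$ elsewhere. The function
\[
B=g^{=2}=\sum_j\beta_j(x_j^2-1)
\]
is diagonal, and $\|B\|^2=2\sum_j\beta_j^2\le\delta$.

We have $T_\rho1_C=F(R)$, where $F(r)$ is the probability that a noncentral $\chi_k^2$ variable with parameter $\nu=\e r/(1-\e)$ exceeds $\tau/(1-\e)$. Its derivative is $\e/(1-\e)$ times the density of the noncentral $\chi_{k+2}^2$ law with parameter $\nu$ at $\tau/(1-\e)$. So $F$ is increasing and, locally uniformly in $r$,
\begin{equation}\label{eq:slope}
F'(r)/\e\ \longrightarrow\ q_{k+2}(\tau)=\tau q_k(\tau)/k\qquad\text{as }\e\to0 .
\end{equation}
Let $\omega=|F(R)-F(\tau)|/\e$ and $L=\E[\omega|g|]>0$. By \eqref{eq:slope}, $\omega\ge c\,\Gamma$ for a constant $c>0$, where $\Gamma=\min(|R-\tau|,1)$. This $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:wall}. Indeed, for small $u$ the shell $\{\Gamma\le u\}\subset\R^k$ has volume $O(u)$, and the conditional density of $(Y_1,\dots,Y_k)$ is bounded. Since $g$ is even and has mean zero,
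\begin{equation}\label{eq:local}
\Stab_\rho(A)-\Stab_\rho(C)=2\langle T_\rho1_C,g\rangle+\langle g,T_\rho g\rangle=-2\e L+\e\|B\|^2+O(\e^2L).
\end{equation}
It remains to show that $\|B\|^2\le2\zeta L$ for a constant $\zeta<1$.

Let $\vartheta=\max\big(k/\tau,\ \tau/(k+2)\big)$ if $k\ge2$, and $\vartheta=1/\tau$ if $k=1$. By \eqref{eq:stable}, $\vartheta<1$. Fix $\vartheta<\vartheta'<\zeta<1$. Then fix $0<\eta<1$ so small that $\vartheta q_k(r)\le\vartheta'q_k(\tau)$ for $|r-\tau|\le\eta$. Put $\beta=\E[B\,|\,R=\tau]$. As $\|B\|^2=\langle B-\beta,g\rangle$ and $|g|\le1$,
\begin{equation}\label{eq:dual}
\|B\|^2-\zeta L\ \le\ \E\big(-\sgn(R-\tau)\,(B-\beta)-\zeta\omega\big)_+ .
\end{equation}
We split the expectation into two parts.

\begin{enumerate}
\item \emph{The region $|R-\tau|>\eta$}. Here $\omega\ge c\eta$. Its contribution is at most $\E(B-\beta)^4/(\zeta c\eta)^3$, which is $O(\|B\|^4)=o(\|B\|^2)$ by hypercontractivity.

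\item \emph{The region $|R-\tau|\le\eta$}. Write $(x_1,\dots,x_k)=\sqrt R\,e$, where $e$ is uniform on the unit sphere and independent of $R$. Then
\[
B-\beta=B_0+(R-\tau)\sum_{j\le k}\beta_je_j^2,
\]
where $B_0$ is centered and independent of $R$. The last sum is at most $\|B\|=o(1)$ in absolute value. With $\bar\beta$ the average of $\beta_1,\dots,\beta_k$,
\[
\E B_0^2=\frac{2\tau^2}{k(k+2)}\sum_{j\le k}(\beta_j-\bar\beta)^2+2\sum_{j>k}\beta_j^2\ \le\ \frac\tau k\,\vartheta\,\|B\|^2 .
\]
By \eqref{eq:slope}, the integrand in \eqref{eq:dual} is at most $\big(-\sgn(R-\tau)B_0-s|R-\tau|\big)_+$, where $s=\zeta\tau q_k(\tau)/k-o(1)$. Its integral over all real values of $R$, with respect to Lebesgue measure, is $B_0^2/(2s)$. So this region contributes at most
\[
\frac{\vartheta'}\vartheta\,q_k(\tau)\,\frac{\E B_0^2}{2s}\ \le\ \Big(\frac{\vartheta'}{2\zeta}+o(1)\Big)\|B\|^2 .
\]
\end{enumerate}

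For small $\delta$, the right side of \eqref{eq:dual} is therefore at most $\|B\|^2/2$. Hence $\|B\|^2\le2\zeta L$, and \eqref{eq:local} is negative. \qed

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

In this section constants are absolute, and $o(1)$ refers to $\delta\to0$. Put
\[
\ell=\max_j|\la_j|,\qquad\kappa=\sum_j\la_j^4>0,\qquad s=\sgn\,Q .
\]
By Cauchy--Schwarz, $\sum_j|\la_j|^3\le\sqrt{\kappa/2}\le\ell/2$. We show that $s$ falls short of the bound by a multiple of $\e\kappa$, and that $f$ cannot make up the difference.

The characteristic function of $Q$ is $\phi(\xi)=\exp\sum_jK(\la_j\xi)$, where $K(u)=-\frac12\log(1-2iu)-iu$. By concavity of the logarithm, $|\phi(\xi)|\le(1+4\ell^2\xi^2)^{-1/(8\ell^2)}$. So for small $\delta$,
\begin{equation}\label{eq:phi}
|\phi(\xi)|=O\big((1+|\xi|)^{-100}\big),\qquad
|\Im\phi(\xi)|=O\Big(|\phi(\xi)|\,|\xi|^3\sum_j|\la_j|^3\Big).
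\end{equation}
Define
\[
e(x)=-4\sum_j\la_j^2\,p_{\la_j}'(0)\,x_j^2,\qquad\text{where}\quad
p_\la'(0)=\frac1\pi\int_0^\infty\xi\,\Im\frac{\phi(\xi)}{1-2i\la\xi}\,d\xi .
\]
By \eqref{eq:stein} at $y=0$, $e$ has mean zero, so it lies on the second level. By \eqref{eq:phi}, $p_{\la_j}'(0)=O(\ell)$. Using \eqref{eq:coef} and $p=p_\la+2\la p_\la'$, we obtain
\begin{equation}\label{eq:e}
s^{=2}=\sum_j2\la_jp_{\la_j}(0)(x_j^2-1)=2p(0)\,Q+e,\qquad\|e\|^2=O(\ell^2\kappa)=o(\kappa).
\end{equation}

\begin{lemma}\label{lem:sign}
For small $\delta$, we have $S_\rho(s)\le\frac2\pi\arcsin\e-\frac12\e\kappa$.
\end{lemma}

\begin{proof}
We first bound the second level. Let $\kappa'=\sum_j\la_j^3$, so that $\kappa'^2\le\kappa/2$. By Taylor's theorem,
\[
\log\phi(\xi)=-\tfrac12\xi^2-\tfrac43i\kappa'\xi^3+2\kappa\xi^4+O(\ell\kappa|\xi|^5).
\]
Hence, for $0\le\xi\le\kappa^{-1/20}$,
\[
\Re\phi(\xi)=e^{-\xi^2/2}\Big(1+2\kappa\xi^4-\tfrac89\kappa'^2\xi^6+O\big(\ell\kappa\,\xi^5(1+\xi)^{10}\big)\Big).
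\]
We insert this in $\E|Q|=\frac2\pi\int_0^\infty(1-\Re\phi)\,\xi^{-2}d\xi$, and use \eqref{eq:phi} for larger $\xi$. This gives
\[
\E|Q|=\sqrt{2/\pi}\,\big(1-2\kappa+\tfrac83\kappa'^2\big)+o(\kappa)\ \le\ \sqrt{2/\pi}\,\big(1-\tfrac23\kappa\big)+o(\kappa).
\]
Since $\langle s,Q\rangle=\E|Q|$, \eqref{eq:e} implies
\begin{equation}\label{eq:W2}
\|s^{=2}\|^2\ \le\ (\E|Q|)^2+\|e\|^2\ \le\ \frac2\pi-\frac8{3\pi}\kappa+o(\kappa).
\end{equation}

We now treat all higher levels together. Let $z(u)=2u/(1-2iu)$ and $J(u,u')=-\frac12\log\big(1+\e z(u)z(u')\big)$. The joint characteristic function of $Q(X)$ and $Q(Y)$ is $\phi(\xi)\phi(\xi')\exp\sum_jJ(\la_j\xi,\la_j\xi')$. For $|\theta|\le1$ and \emph{complex} $|\e|\le1/3$, put
\[
K_\theta(\xi)=\theta^{-2}\sum_jK(\theta\la_j\xi),\qquad
J_\theta(\xi,\xi')=\theta^{-2}\sum_jJ(\theta\la_j\xi,\theta\la_j\xi').
\]
By continuity, $K_0=-\xi^2/2$ and $J_0=-\e\xi\xi'$. Define
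\[
\Sigma(\theta,\e)=-\frac1{\pi^2}\iint_{\R^2}\int_0^1\frac{J_\theta(\xi,\xi')}{\xi\xi'}\,
e^{K_\theta(\xi)+K_\theta(\xi')+vJ_\theta(\xi,\xi')}\,dv\,d\xi\,d\xi' .
\]
For real $\e\ge0$, Fourier inversion gives $\Sigma(1,\e)=S_\rho(s)$ and $\Sigma(0,\e)=\frac2\pi\arcsin\e$.

We have $|z|<1$ and $\Re K(u)\le-\frac14|z(u)|^2$. Therefore
\[
|J(u,u')|\le\tfrac14|z(u)z(u')|\le-\tfrac12\Re\big(K(u)+K(u')\big).
\]
Also $\Re K_\theta\le\Re K_1$, by concavity of the logarithm. So the exponential in $\Sigma$ has modulus at most $|\phi(\xi)\phi(\xi')|^{1/2}$, and $\Sigma$ is analytic in $\e$.

The functions $K(u)/u^2$ and $J(u,u')/(uu')$ are bounded, together with their first two derivatives. Hence the first $\theta$-derivatives of $K_\theta$ and $J_\theta/(\xi\xi')$ are $O(\sqrt\kappa)$, and the second are $O(\kappa)$, up to factors $(1+|\xi|+|\xi'|)^4$. By \eqref{eq:phi}, $\partial_\theta^2\Sigma=O(\kappa)$. The substitution $(\xi,\xi')\to(-\xi,-\xi')$ shows that $\Sigma$ is even in $\theta$. Thus $\Theta(\e)=\Sigma(1,\e)-\Sigma(0,\e)$ is $O(\kappa)$ on the disc $|\e|\le1/3$.

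Finally, $\Theta(0)=0$ and $\Theta'(0)=\|s^{=2}\|^2-2/\pi$. Cauchy's estimate gives $\Theta(\e)=\e\,\Theta'(0)+O(\e^2\kappa)$, and \eqref{eq:W2} completes the proof.
\end{proof}

We next describe $T_\rho s$. Let $\eta=\e/(1-\e)$. Given $X=x$, the variable $Q(Y)/(1-\e)$ equals $\eta Q(x)+W$, where $W$ has characteristic function
\begin{equation}\label{eq:cond}
\phi(\xi)\,e^{-2\eta\xi^2Z},\qquad Z=\sum_j\frac{\la_j^2x_j^2}{1-2i\la_j\xi},\qquad\Re Z\ge0 .
\end{equation}
So $T_\rho s(x)=F_x(\eta Q(x))$, where $F_x$ is the increasing function
\[
F_x(y)=\E\sgn(y+W)=\frac2\pi\int_0^\infty\Im\Big(e^{i\xi y}\phi(\xi)e^{-2\eta\xi^2Z}\Big)\frac{d\xi}\xi .
\]
Let $\mathcal G=\{x:\sum_j\la_j^2x_j^2\le1\}$ and $N(x)=\sum_j|\la_j|^3(1+x_j^2)$. The sum defining $\mathcal G$ has mean $1/2$ and variance $2\kappa$. Its eighth moment and hypercontractivity give $\gamma(\mathcal G^c)=O(\kappa^4)$. Also $\|N\|=O(\sqrt\kappa)$.

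For $x\in\mathcal G$ we have $|Z|\le1$ and $|\Im Z|\le2|\xi|N$. By \eqref{eq:phi},
\[
F_x'(y)=2p(0)+O(|y|+\eta),\qquad\text{and}\qquad 2p(0)=\sqrt{2/\pi}+o(1).
\]
So $F_x'\ge1/2$ on $[-\eta,\eta]$. Next, expand $F_x(0)$ in $\eta$. The constant term is $\E s$ and the linear term is $\eta e(x)$. The second derivative is
\[
\frac8\pi\int_0^\infty\xi^3\,\Im\big(\phi\,Z^2e^{-2\eta\xi^2Z}\big)\,d\xi=O(N),
\]
by \eqref{eq:phi} and the inequality $|\Im(ww')|\le|w||\Im w'|+|w'||\Im w|$.

Put $g=f-s$, $\Gamma=\min(|Q|,1)$ and $L=\E[\Gamma|g|]$. Since $gQ\le0$, we have shown that on $\mathcal G$
\begin{equation}\label{eq:point}
(T_\rho s-\E s)\,g\ \le\ -\tfrac12\e\,\Gamma|g|+\eta\,e\,g+O(\e^2N|g|).
\end{equation}
By \eqref{eq:cond} with $\rho=1/2$, the conditional density of $Q(Y)$ is bounded. So Lemma~\ref{lem:wall} applies to $\Gamma$ with $M=O(1)$, and
\[
S_\rho(f)-S_\rho(s)=2\langle T_\rho s-\E s,g\rangle+\e\|g^{=2}\|^2+O(\e^2L).
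\]
Four estimates control the right side.

\begin{enumerate}
\item \emph{The second level of $g$}. Let $D=\E|Qg|=\E|Q|-m$. Then $L\le D\le\delta$. H\"older's inequality on $\{|Q|>1\}$ gives $D\le L+O(L^{3/4})$, so $D^2=o(L)$. The component of $g^{=2}=mQ-s^{=2}$ along $Q$ is $-D$. By \eqref{eq:e}, the orthogonal component has norm at most $\|e\|$. Hence $\|g^{=2}\|^2=o(L+\kappa)$.

\item \emph{The term $eg$}. We have $|\langle e,g\rangle|\le\|e\|\,\|g^{=2}\|=o(L+\kappa)$.

\item \emph{The term $N|g|$}. Since $N$ has degree two, Lemma~\ref{lem:wall} gives
\[
\langle N,|g|\rangle\le2\|N\|\,\langle|g|,T_{1/2}|g|\rangle^{1/2}=O(\sqrt{\kappa L})=O(L+\kappa).
\]

\item \emph{The complement of $\mathcal G$}. As $s$ is even, $\|T_\rho s-\E s\|\le\e$. So every term of \eqref{eq:point} has norm $O(\e)$, and its integral over $\mathcal G^c$ is $O\big(\e\,\gamma(\mathcal G^c)^{1/2}\big)=O(\e\kappa^2)$.
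\end{enumerate}

Integrating \eqref{eq:point} and using these estimates, we get $S_\rho(f)\le S_\rho(s)-\e L+o(1)\,\e(L+\kappa)$. By Lemma~\ref{lem:sign},
\[
S_\rho(f)\ \le\ \frac2\pi\arcsin\e-\big(\tfrac12-o(1)\big)\,\e\,(L+\kappa)\ <\ \frac2\pi\arcsin\e
\]
for small $\delta$. \qed

\end{document}
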